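# Classification of Covariant Solutions in Extended Reflection Equation Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** An extended reflection equation algebra is generated by several $K$-matrices, and suitable products of them solve the reflection equation again. The most general known rule attaches a solution to every positively oriented simple loop on a surface. Here we prove the converse. For $GL_q(2)$, with $q$ not a root of unity, every covariant solution, with entries of any degree, is either scalar or the matrix of one such loop multiplied by an invariant that commutes with it. The same holds for the algebra of any bordered surface. We also determine all ordered families of solutions. For a class of $R$-matrices including those of $GL_q(N)$, we find all words in the $K$-matrices that solve the equation.

## 1. Introduction

The reflection equation (RE) originated in scattering on a half line [1] and in integrable chains with open ends [2]. Its constant form defines the reflection equation algebra (REA), a comodule algebra over a quantum group [3]. Algebras built from several copies of the REA occur in the theory of braided groups [4], in Hamiltonian Chern–Simons theory [5,6], in factorization homology [7] and in skein theory [8–11].

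Kulish and Sasaki [12] studied the extended REA, generated by an ordered family of solutions $K^{(g)}\succ\cdots\succ K^{(1)}$. They showed that ordered products and certain conjugates, such as $K^{(i)}K^{(j)}(K^{(i)})^{-1}$ for $i>j$, are again solutions. They also remarked that the compositions seem to go well beyond the braided coproduct. Their list was later explained and enlarged by the action of the mapping class group [6]. The best result known to us is that every positively oriented simple loop gives a solution [10,13,14]. All of these are sufficient conditions. They leave open whether other words, sums of words, or sums with quantum traces as coefficients can solve the RE.

In this paper we obtain necessary and sufficient conditions. The main result, statement (A) of section 3, lists all covariant solutions for $GL_q(2)$, with no assumption on their degree or invertibility. Statement (B) lists all ordered families of solutions. Statement (C) lists all words that solve the RE for $GL_q(N)$ and for every fundamental representation of a simple quantum group. Throughout, $q$ is any nonzero complex number that is not a root of unity.

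The closest earlier results in the converse direction are the algebraic tests for simplicity of a single loop [15] and the determination of the automorphisms of the classical $SL_2$ character variety by Marché and Simon [16]. From [16] we take the idea of treating intersection numbers as valuations. The main new step is to extract such a valuation from the $q$-commutation relations implied by the RE. It produces an arc which the solution does not cross, so that the surface can be cut.

Section 2 recalls the algebras and fixes notation. Section 3 states the classification and derives the identities that we need. Section 4 relates degrees in a quantum torus to curves, and section 5 completes the proof. Section 6 treats ordered families and other $R$-matrices. Section 7 is a summary with comments.

## 2. Summary of Extended REA and Skein Algebras

We write $\doteq$ for equality up to a nonzero complex factor. A *scalar* matrix is the unit matrix multiplied by an element of the algebra.

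### 2.1 Extended REA: Summary

Let $\sigma=\hat R$ be an invertible solution of the braid relation on $V\otimes V$. For a matrix $A$ on $V$ with entries in an algebra, put $A_1=A\otimes 1$. We use three relations:

$$
\begin{aligned}
A\text{ is a solution}:&\quad [A_1,\sigma A_1\sigma]=0,\\
A\succ B:&\quad [A_1,\sigma^{-1}B_1\sigma]=0,\\
B\text{ encloses }A:&\quad [A_1,\sigma B_1\sigma]=0.
\end{aligned}\tag{2.1}
$$

The first two are the RE and the order of [12]. The second is preserved by sums, products and inverses in either argument, and the third is preserved by these operations on $A$. If $A\succ B$ are solutions, then

$$
\sigma(AB)_1\sigma=(\sigma A_1\sigma)(\sigma^{-1}B_1\sigma)=(\sigma A_1\sigma^{-1})(\sigma B_1\sigma). \tag{2.2}
$$

Thus $AB$ encloses both factors and is a solution.

The extended REA $\mathcal A_g(R)$ is generated by the entries of $K^{(1)},\dots,K^{(g)}$ and of their inverses. Each $K^{(i)}$ is a solution, and $K^{(i)}\succ K^{(j)}$ for $i>j$. A matrix $B$ is *covariant* if the coaction $K^{(i)}\to TK^{(i)}T^{-1}$ sends it to $TBT^{-1}$.

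Until section 6.2, unless stated otherwise, we use the $GL_q(2)$ matrix

$$
\sigma=\begin{pmatrix}q&&&\\&\omega&1&\\&1&0&\\&&&q\end{pmatrix},\qquad \omega=q-q^{-1},\qquad \sigma^{-1}=\sigma-\omega, \tag{2.3}
$$

and write $\mathcal A_g$ for the algebra. Put

$$
t(B)=q^{-2}B_{11}+B_{22},\qquad d(B)=q^{-2}B_{11}B_{22}-B_{21}B_{12},\qquad B^\vee=t(B)-B .
$$

The map $B\to B^\vee$ is injective. For a solution $M$, the elements $t(M)$ and $d(M)$ commute with the entries of $M$, and the component relations of [12] give

$$
MM^\vee=M^\vee M=d(M). \tag{2.4}
$$

With $\mathcal D=\mathrm{diag}(q^{-2},1)$ one has $\mathrm{Tr}_2(\mathcal D_2\,\sigma^{\pm1}B_1\sigma^{\mp1})=t(B)$. Consequently

$$
A\succ B\ \text{ or }\ B\succ A\quad\Longrightarrow\quad [t(B),A_{ij}]=0. \tag{2.5}
$$

### 2.2 Skein algebras: Summary

Let $\Sigma$ be a compact oriented surface, each component of which has boundary. Fix a base point $*$ on a boundary circle $\partial$, and let $k$ be $\mathbb C$ or a Laurent polynomial ring over $\mathbb C$.

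The stated skein algebra $\mathcal S(\Sigma)$ [8] is spanned over $k$ by framed tangles in $\Sigma\times(0,1)$. Their ends lie over a short *base interval* around $*$ and carry states $\pm$. The relations are the Kauffman relations, with parameter a square root of $q^{\pm1}$, and the boundary relations of [8]. The product is stacking. This is an $SL_q(2)$ comodule algebra without zero divisors. An embedding of surfaces that preserves the orientation and the base interval induces a covariant homomorphism [8,9]. We need four further facts.

**i) Basis** ([8], Theorem 2.11; [9]). A diagram is *simple* if it has no crossings and no contractible components. A simple diagram with $m$ ends has $m+1$ increasing assignments of states, and these stated diagrams form a basis. Modulo diagrams with fewer ends, the states of one diagram span the irreducible comodule of dimension $m+1$.

The highest weight vectors are therefore spanned by the simple diagrams with all states $+$. They form an algebra $\mathcal H=\bigoplus\mathcal H_n$, graded by the number of arcs. In $\mathcal H$ a contractible arc is zero, and reordering the heights of the ends gives a nonzero factor. The invariants $\mathcal H_0$ are spanned by the multicurves, that is, the simple diagrams without arcs.

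**ii) Holonomy** [10,11]. Lift a loop $w\in\pi_1(\Sigma,*)$ to a strand of monotone height. Multiply the matrix of its four states by the inverse of the corresponding matrix for the trivial loop. This gives a covariant matrix $K(w)$, defined up to a complex factor coming from the framing. The boundary relation gives

$$K(ww')\doteq K(w)K(w').$$

If $w$ is simple and nontrivial, then, up to factors, $K(w)_{12}$ is the arc $w$ in $\mathcal H_1$ and $t(K(w))$ is the closed curve $w$.

**iii) The holed disc** [9–11]. Let $P_g$ be the disc with $g$ holes. Label its standard loops $\tau_g,\dots,\tau_1$ from left to right, each leaving $*$ by its left end, so that $\partial=\tau_g\cdots\tau_1$. Then $K^{(i)}\to K(\tau_i)$ identifies $\mathcal S(P_g)$ over $\mathbb C$ with the quotient of $\mathcal A_g$ in which the $d(K^{(i)})$ are nonzero constants.

The algebra $\mathcal A_g$ is $\mathbb Z^g$-graded, and the $d(K^{(i)})$ are central units of independent degrees. Hence $K^{(i)}\to s_iK(\tau_i)$ embeds $\mathcal A_g$ in $\mathcal S(P_g)$ over $k=\mathbb C[s_1^{\pm1},\dots,s_g^{\pm1}]$.

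**iv) Quantum torus** ([17]; [18], Theorem 1.2). Put a base point on every component of $\Sigma$, and allow arcs to end at each of them. Let $\Delta$ be a maximal set of nontrivial, pairwise non-isotopic simple arcs that meet only at the base points. It contains a loop along each marked boundary circle, and it cuts the rest of $\Sigma$ into triangles and monogons with one hole.

The arcs of $\Delta$ and their formal inverses generate a quantum torus $\mathbb T$, with

$$
X^mX^n=q^{\,m\cdot\Omega n}X^nX^m,\qquad m,n\in\mathbb Z^\Delta, \tag{2.6}
$$

where $\Omega$ is antisymmetric and $2\Omega$ is integral. The coefficients of $\mathbb T$ are polynomials over $k$ in the curves around the unmarked boundary circles. Then $\mathcal H\subset\mathbb T$. Disc components contribute nothing, and for an annulus the inclusion is immediate from i).

## 3. Covariant Solutions and Their Partners

A nontrivial simple loop is *positive* if it leaves $*$ by its left end. We call a loop *admissible* if it is trivial or positive simple. Our main result is the following.

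**(A)** *A covariant matrix $M$ over $\mathcal S(\Sigma)$ solves the RE if and only if*

$$
M=z\,K(w), \tag{3.1}
$$

*where $w$ is admissible and $z$ is a linear combination of multicurves disjoint from $w$.*

For the extended REA this can be said without surfaces. Let $(J^{(g)},\dots,J^{(1)})$ run over the families obtained from $(K^{(g)},\dots,K^{(1)})$ by repeating the moves

$$
(A,B)\to(ABA^{-1},A),\qquad (A,B)\to(B,B^{-1}AB) \tag{3.2}
$$

on neighbouring matrices. This is Artin's action of the braid group, realized by homeomorphisms of $P_g$. Every admissible loop is the image of some $\tau_m\cdots\tau_1$ under such a homeomorphism. Thus (A) says that *the covariant solutions over $\mathcal A_g$ are exactly*

$$
z\,J^{(m)}\cdots J^{(1)},\qquad 0\le m\le g, \tag{3.3}
$$

*where $z$ is a sum of products of an invariant of $J^{(1)},\dots,J^{(m)}$ and an invariant of $J^{(m+1)},\dots,J^{(g)}$.*

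For example, take $g=2$ and $\Phi=K^{(2)}K^{(1)}$. The solutions are $z$ and $z\Phi$ with $z$ any invariant, and $z\Phi^nK^{(i)}\Phi^{-n}$ with $n\in\mathbb Z$ and $z$ a polynomial in the $t(K^{(j)})$ and $d(K^{(j)})^{\pm1}$.

The sufficiency in (A) is the known direction. A neighbourhood of a positive simple loop $w$ is a copy of $P_1$. By iii), $K(w)$ is a solution and

$$K(w)^\vee\doteq K(w)^{-1}. \tag{3.4}$$

A multicurve disjoint from $w$ commutes with the entries of $K(w)$, so (3.1) is a solution.

Embeddings of $P_2$ give two more facts. First, $K(w)\succ K(w')$ if $w$ and $w'$ are disjoint positive simple loops and both ends of $w$ lie to the left of both ends of $w'$. Second, orient $\partial$ positively and put $\Phi=K(\partial)$. For admissible $w$, the loops $\partial w^{-1}$ and $w^{-1}\partial$ are admissible and can be drawn arbitrarily near $\partial\cup w$. By (2.2), $\Phi$ encloses $K(w)$.

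We now prepare the proof of necessity. A covariant matrix $B$ has components of spin one and spin zero. It is therefore determined by $B_{12}\in\mathcal H_1$ and $t(B)\in\mathcal H_0$, and it is scalar when $B_{12}=0$. Expanding $B_{12}$ in the basis gives

$$
B=z_0+\sum_w z_wK(w), \tag{3.5}
$$

where the $w$ are positive simple, $z_w$ is disjoint from $w$, and $z_0$ is fixed by $t(B)$. Every multicurve misses $\partial$. It follows that *$\Phi$ encloses every covariant matrix*.

For a covariant solution $M$ define its two *partners*

$$M^+=M^\vee\Phi,\qquad M^-=\Phi M^\vee .$$

They are solutions, and

$$
M^-\succ M\succ M^+. \tag{3.6}
$$

Indeed, $\sigma^{-1}=\sigma-\omega$, the RE and (2.4) give

$$
[M_1,\sigma^{-1}M^\vee_1\sigma^{-1}]=\omega\,[(M^2-t(M)M)_1,\sigma]=0 .
$$

Hence $M_1$ commutes with both of

$$
\sigma^{-1}M^+_1\sigma=(\sigma^{-1}M^\vee_1\sigma^{-1})(\sigma\Phi_1\sigma),\qquad
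\sigma M^-_1\sigma^{-1}=(\sigma\Phi_1\sigma)(\sigma^{-1}M^\vee_1\sigma^{-1}),
$$

which is (3.6). Since $t(M)$ commutes with all entries involved, (3.6) also holds with $M^\vee$ in the middle. Then $M^+_1$ commutes with both factors of $\sigma M^+_1\sigma=(\sigma M^\vee_1\sigma^{-1})(\sigma\Phi_1\sigma)$. Likewise $M^-_1$ commutes with both factors of $\sigma M^-_1\sigma=(\sigma\Phi_1\sigma)(\sigma^{-1}M^\vee_1\sigma)$. So both partners are solutions.

With $M^{-1}$ in place of $M^\vee$, the same argument works for any $R$-matrix and any solution $\Phi$ enclosing $M$. Taking $\Phi=AB$ and $M=A$ or $B$ shows that the moves (3.2) preserve the relations of $\mathcal A_g(R)$ for every $R$.

Next we extract relations among the upper right entries. The component $(11,22)$ of (2.1) gives

$$
A\succ B\ \Rightarrow\ B_{12}A_{12}=q^2A_{12}B_{12},\qquad
B\text{ encloses }A\ \Rightarrow\ B_{12}A_{12}=A_{12}B_{12}. \tag{3.7}
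$$

Write

$$
M=\begin{pmatrix}u&x\\ \cdot&u'\end{pmatrix},\qquad
\Phi=\begin{pmatrix}p&b\\ \cdot&p'\end{pmatrix},\qquad x^\pm=M^\pm_{12},\qquad L=t(\Phi).
$$

The components $(11,21)$, $(11,12)$, $(21,22)$ and $(12,22)$ of $[M_1,\sigma\Phi_1\sigma]=0$ read

$$
\begin{gathered}
xp=q^2px,\qquad bu=ub+q^{-1}\omega xp,\qquad bu'=u'b-q^{-1}\omega px,\\
q\omega\,ub+q^2xp'=(\omega^2p+p')x+q\omega\,bu' .
\end{gathered}
$$

They give

$$
x^+=(t(M)-u)b-xp'=q^{-2}(u'b-p'x),\qquad x^-=q^{-2}bu-px=q^{-2}(ub-px).
$$

Combining these two expressions, we obtain

$$
Lx=t(M)\,b-q^2x^+-x^-. \tag{3.8}
$$

## 4. Degrees Defined by Curves

For $a\in\mathbb R^\Delta$ and $0\ne f\in\mathbb T$, let $\deg_af$ be the largest value of $a\cdot m$ over the monomials $X^m$ of $f$. It is additive on products. In this section we express it through geometric intersection numbers $i(\cdot,\cdot)$. The leading term formula below is standard for products of diagrams [8], the coordinates of curves are those of [19], and the classical counterpart of the valuations is in [16]. We give the derivations at our fixed value of $q$. Arcs may end at any of the base points in iv).

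Shrink each part of the boundary outside the base intervals to a puncture. Choose an ideal triangulation $\mathcal E$, with the base intervals among its edges. A simple diagram is determined by its vector $n$ of intersection numbers with the edges, and we denote it by $D_n$.

Let $E$ be a tangle with all states $+$. Suppose that in each triangle it consists of embedded segments at different heights, each joining two different sides. If $n$ counts its points on the edges, then

$$
E\doteq D_n+\sum_{m<n}c_mD_m, \tag{4.1}
$$

where the order on vectors is componentwise.

To see this, expand the crossings by the Kauffman relation. Consider a term in which a segment returns to its own side. It vanishes if that side is a base interval. Otherwise two points can be removed from that edge, so the term contributes only to $m<n$. The only diagram without returning segments is $D_n$.

To find its coefficient, slide the ends along the sides of each triangle until the segments no longer cross. The original picture is then the crossingless one with a braid inserted along each side. Exactly one smoothing of a braid has no returning segment. The coefficient is therefore a power of the Kauffman parameter, which proves (4.1).

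Every nontrivial loop has a representative without returning segments, and (4.1) applies to its monotone lift. Thus $K(w)_{12}\ne0$ for $w\neq1$, that is,

$$
K(w)\text{ is scalar only if }w=1. \tag{4.2}
$$

A *curve system* $\lambda$ is a finite set of disjoint simple closed curves and arcs with nonnegative rational weights. Its arcs end on the boundary outside the base intervals. Put

$$
v_\lambda\Big(\sum c_DD\Big)=\max\{\,i(\lambda,D):c_D\ne0\,\}\ \ge 0 .
$$

For nonzero $f$ and $f'$ we have

$$
v_\lambda(ff')=v_\lambda(f)+v_\lambda(f'). \tag{4.3}
$$

Suppose first that $\lambda$ consists of arcs, and complete them to a triangulation $\mathcal E$. For positive weights on $\mathcal E$ that are independent over $\mathbb Q$, every nonzero element has a unique top diagram. Then (4.3) follows from (4.1) applied to products of two diagrams. By continuity it holds for all nonnegative weights.

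In general write $\lambda=\alpha+\sum r_j\gamma_j$, where $\alpha$ consists of arcs and the $\gamma_j$ are closed. Curves that are contractible or surround an unmarked circle meet no diagram and can be dropped. Complete $\alpha$ to $\mathcal E$. For sufficiently divisible $N$, let $\mathcal E_N$ be obtained from $\mathcal E$ by $Nr_j/i(\mathcal E,\gamma_j)$ right Dehn twists along each $\gamma_j$. The standard estimate for Dehn twists ([20], Proposition 3.4, applied to the double of the surface) gives

$$
i(\mathcal E_N,D)=N\sum_j r_j\,i(\gamma_j,D)+O(1)
$$

for each fixed $D$. The twists fix $\alpha$, so $\alpha+N^{-1}\mathcal E_N$ is a system of arcs. Letting $N\to\infty$ proves (4.3).

An arc with both ends on $\partial$, outside the base interval, is *essential* if it does not cut off a disc. The relation we need is the following.

*For every $a\in\mathbb Q^\Delta$ there are a curve system $\lambda$, whose arcs in the component of $*$ are all essential, and a number $C$ such that*

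$$
\deg_af=v_\lambda(f)+Cn\qquad\text{for }0\ne f\in\mathcal H_n. \tag{4.4}
$$

Choose a large rational $C'$, and then a positive integer $N$, so that the numbers $N(a_e+C')$ are positive even integers satisfying the triangle inequalities. Mark that many points on each $e\in\Delta$. In each triangle and holed monogon, join them by disjoint segments that cut off the corners. Extend those on the boundary loops straight to the boundary. The resulting curves form no bigon with $\Delta$. With weight $1/N$ they give a system $\lambda$ such that $i(\lambda,e)=a_e+C'$.

Monomials in the arcs of $\Delta$ and the curves around the unmarked circles are, up to factors, distinct simple diagrams. Hence (4.4), with $C=-C'$, holds for homogeneous polynomials in $\Delta$. For any $f\in\mathcal H_n$, some $X^mf$ with $m\ge0$ is such a polynomial. Both sides of (4.4) are additive on products, so it holds for $f$.

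Finally, an arc on $\partial$ that cuts off a disc meets no closed curve, and it meets every nontrivial arc at $*$ the same number of times. Deleting it only changes $C$. This proves (4.4).

## 5. Cutting the Surface

### 5.1 $q$-commuting elements

The following property of the quantum torus turns commutation exponents into degrees.

*Let $x,f_1,\dots,f_r$ be nonzero elements of $\mathbb T$ with $f_jx=q^{c_j}xf_j$ and $c_j\in\mathbb Z$. Then there is $a\in\mathbb Q^\Delta$ such that*

$$
\deg_af_j=-c_j,\qquad j=1,\dots,r. \tag{5.1}
$$

For a monomial $x$ this is immediate from (2.6). In general the leading monomial of $x$ depends on $a$, and we argue as follows.

The functions $F(a)=\deg_ax$ and $F_j(a)=\deg_af_j$ are piecewise linear. Outside finitely many hyperplanes each element has a single leading monomial, whose exponent is the gradient of the corresponding function. Compare leading terms in $f_jx=q^{c_j}xf_j$. As $q$ is not a root of unity, we get

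$$
\xi\cdot\nabla F_j=c_j,\qquad \xi=\Omega\nabla F. \tag{5.2}
$$

The vector field $\xi$ is bounded. Since $\Omega$ is antisymmetric, its divergence vanishes as a distribution. In particular

$$
\int\xi\cdot\nabla\varphi\;da=0 \tag{5.3}
$$

for every Lipschitz function $\varphi$ that decays exponentially together with its gradient. One checks this by smoothing $F$ and integrating by parts.

Let $G=(F_1,\dots,F_r)$ and $c=(c_1,\dots,c_r)$. The image $\Gamma$ of $G$ is a finite union of rational polyhedral cones, so it is a closed cone. Suppose that $-c\notin\Gamma$. Then $c\neq0$. Let $y^\perp$ denote the part of $y$ orthogonal to $c$. It does not vanish on the compact set $\{y\in\Gamma:|y|=1,\ y\cdot c\le0\}$. For a large constant $\mu$ we therefore have

$$
H(a)=G(a)\cdot c+\mu\,|G(a)^\perp|\ \ge0\qquad\text{for all }a .
$$

By (5.2), $\xi\cdot\nabla H=|c|^2$ almost everywhere. Taking $\varphi=e^{-H(a)-\epsilon|a|}$ in (5.3) gives

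$$
0=\int\Big(|c|^2+\epsilon\,\frac{\xi\cdot a}{|a|}\Big)\varphi\;da .
$$

For small $\epsilon>0$ the integrand is positive, a contradiction. So $G^{-1}(-c)$ is nonempty. Being a finite union of rational polyhedra, it contains a rational point. This proves (5.1).

### 5.2 The cutting arc

Let $\Sigma_\beta$ be the surface obtained by cutting $\Sigma$ along an essential arc $\beta$. Distinct simple diagrams in $\Sigma_\beta$ remain simple and distinct in $\Sigma$, so $\mathcal S(\Sigma_\beta)\subset\mathcal S(\Sigma)$. The component of $\Sigma_\beta$ containing $*$ has a smaller first Betti number than before. The key step is this.

*Let $M$ be a covariant solution such that neither $M$ nor $M^+$ is scalar. Let $\mathcal B$ be a finite set of covariant matrices, containing $M^+$, with $M\succ B$ for all $B\in\mathcal B$. Then there is an essential arc $\beta$ such that every $B\in\mathcal B$ has its entries in $\mathcal S(\Sigma_\beta)$.*

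Here $x\neq0$ and $x^+\ne0$. By (2.5), (3.6) and (3.7), the elements $x$, $b$, $t(M)$ and $t(B)$ commute with $x$, while

$$B_{12}\,x=q^2x\,B_{12},\qquad x^-x=q^{-2}x\,x^-.$$

Apply (5.1) to those of these elements that are nonzero. We obtain $a\in\mathbb Q^\Delta$ with

$$
\begin{gathered}
\deg_ax=\deg_ab=\deg_at(M)=\deg_at(B)=0,\\
\deg_aB_{12}=-2,\qquad \deg_ax^-=2 ,
\end{gathered}
$$

zero elements being omitted. The identity (3.8) then gives $\deg_aL\le2$.

Let $\lambda$ and $C$ be as in (4.4), and let $\ell$ be twice the total weight of the essential arcs of $\lambda$. The arc $b$ and the closed curve $L$ both run along $\partial$. They meet each essential arc twice and miss the other components of $\lambda$. Therefore

$$v_\lambda(b)=v_\lambda(L)=\ell .$$

From $\deg_ab=0$ we get $C=-\ell$, and from $\deg_aL\le2$ we get $\ell\le2$. Now (4.4) gives

$$
0\le v_\lambda(B_{12})=\ell-2\le0,\qquad v_\lambda(t(B))=0. \tag{5.4}
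$$

The first relation applies at least to $B=M^+$, so $\ell=2$. In particular $\lambda$ contains an essential arc $\beta$ of positive weight. By (5.4), $\beta$ misses every diagram occurring in $B_{12}$ or $t(B)$. The expansion (3.5) then shows that $B$ has its entries in $\mathcal S(\Sigma_\beta)$.

### 5.3 Proof of (A)

We use induction on the first Betti number of the component containing $*$, for all surfaces at once.

If $M$ is scalar, it has the form (3.1) with $w=1$. This is always the case when that component is a disc. Suppose that $M$ is not scalar. Then $M^+$ is either scalar or, by section 5.2, a covariant solution over some $\mathcal S(\Sigma_\beta)$. In both cases

$$M^+=zK(w'),$$

with $w'$ admissible and $z$ disjoint from $w'$.

Put $w=\partial w'^{-1}$. This loop is admissible, and it misses the multicurves of $z$ because it can be drawn near $\partial\cup w'$. By (3.4),

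$$
M^\vee=zK(w')\Phi^{-1}\doteq zK(w)^{-1}\doteq\big(zK(w)\big)^\vee .
$$

Since $\vee$ is injective, $M\doteq zK(w)$. This completes the proof of (A).

## 6. Ordered Families and Other $R$-matrices

### 6.1 Ordered families

The order among solutions has an equally complete description.

**(B)** *Let $M^{(j)}=z_jK(w_j)$, $1\le j\le h$, be non-scalar covariant solutions written as in (A). Then $M^{(i)}\succ M^{(j)}$ for all $i>j$ if and only if both of the following hold:*

1. *the $z_j$ commute with one another and with the entries of every $K(w_i)$;*
2. *there is an embedding $P_h\to\Sigma$ taking each $\tau_j$ to $w_j$.*

Sufficiency follows from iii). For necessity, let $M=zK(w)$ and $M'=z'K(w')$ be two members of the family, in either order. By (2.5), the entries of $M$ commute with $t(M')$ and $t(M'^2)$. By (2.4) they then commute with $d(M')\doteq z'^2$.

If $z'^2$ commutes with $f\in\mathcal H$, then $z'$ anticommutes with $[z',f]$. Comparing leading terms in $\mathbb T$ forces $[z',f]=0$, because $-1$ is not a power of $q^{1/2}$. Applied to $M_{12}$ and $t(M)$, this shows that the covariant matrix $z'M-Mz'$ vanishes. Thus $z'$ commutes with $d(M)\doteq z^2$, hence with $z$, and after cancelling $z$ also with $K(w)$. This is condition 1. Cancelling the $z_j$ leaves $K(w_i)\succ K(w_j)$.

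For condition 2 we use an auxiliary statement. Let $w$ be admissible, put $w'=w^{-1}\partial$, and suppose that $K(w)\succ B$ for finitely many covariant $B$, not all scalar. *Then repeated cutting gives a surface $\Sigma'$, with boundary loop $w'$ at $*$, such that all these $B$ have entries in $\mathcal S(\Sigma')$.*

We again use induction on the Betti number. If $w'=1$, both relations in (3.7) hold between $b$ and $B_{12}$, so all $B$ are scalar, which is excluded. If $w=1$, take $\Sigma'=\Sigma$. Otherwise section 5.2 applies to $M=K(w)$, for which $M^+\doteq K(w')$. It gives a surface $\Sigma_\beta$ carrying $w'$ and all the $B$.

Let $\partial_\beta$ be its boundary loop. The loop $\partial\partial_\beta^{-1}$ can be drawn outside $\Sigma_\beta$, with both ends to its left. By (3.5), $K(\partial\partial_\beta^{-1})\succ B$, and so

$$
K(\partial_\beta w'^{-1})\doteq K(\partial\partial_\beta^{-1})^{-1}K(w)\succ B .
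$$

This is the same hypothesis on $\Sigma_\beta$, with the same $w'$, and the auxiliary statement follows.

Condition 2 is clear for $h=1$. For $h>1$, apply the auxiliary statement to $w=w_h$ and the matrices $K(w_j)$ with $j<h$. By induction on $h$, the loops $w_{h-1},\dots,w_1$ are disjoint in $\Sigma'$ and lie in this order from left to right. The loop $w_h=\partial w'^{-1}$ can be drawn outside $\Sigma'$ on its left. A neighbourhood of all the loops is the required copy of $P_h$. This proves (B).

As an example, consider the $SL_q(2)$ extended REA, which is $\mathcal S(P_g)$ over $\mathbb C$. An injective covariant endomorphism sends the generators to an ordered family of $g$ non-scalar solutions. Their loops surround disjoint nonempty sets of holes, hence one hole each, and so they come from a braid. After undoing the braid, the determinant relations give $z_j^2=1$. Thus *every injective covariant endomorphism is a braid automorphism composed with sign changes of the generators.*

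### 6.2 Words for other $R$-matrices

Now let $\sigma$ be any invertible solution of the braid relation. Assume that for some two-dimensional subspace $U\subset V$ it preserves $U\otimes U$ and acts there as a nonzero multiple of (2.3).

This holds for $GL_q(N)$ with $N\ge2$. It also holds for every irreducible module of a simple quantum group whose highest weight has a Dynkin label equal to 1. In that case $U$ is spanned by the highest vector and its image under the corresponding lowering operator, and $q$ is replaced by the parameter of that root.

**(C)** *For such an $R$-matrix, a word $w(K)$ in the $K^{(i)}$ and their inverses solves the RE in $\mathcal A_g(R)$ if and only if $w(\tau)$ is an admissible loop in $P_g$.*

Equivalently, the word is one of the products $J^{(m)}\cdots J^{(1)}$ in (3.3). Sufficiency follows from (2.2) and the moves (3.2), which are valid for every $R$.

For necessity, consider $GL_q(2)$ first. By (A), $K(w)=zK(w_0)$ with $w_0$ admissible. Then $K(ww_0^{-1})$ is scalar, and (4.2) gives $w=w_0$.

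For a general $R$, let $\sigma_j$ act on the factors $j$ and $j+1$ of $V^{\otimes(n+2)}$, and put

$$
\theta_j=\sigma_n\cdots\sigma_{j+1}\,\sigma_j^2\,\sigma_{j+1}^{-1}\cdots\sigma_n^{-1},\qquad 1\le j\le n .
$$

Regard these as matrices on the factor $n+1$ with entries in $\mathrm{End}(V^{\otimes n})$. By the braid relations they are solutions, and $\theta_i\succ\theta_j$ for $i<j$. Divide them into $g$ consecutive blocks and send $K^{(g)},\dots,K^{(1)}$ to the products over the blocks. This defines a representation of $\mathcal A_g(R)$.

All the operators involved preserve $U^{\otimes(n+2)}$, and the RE is unaffected by constant factors. Hence a word that solves the RE in $\mathcal A_g(R)$ solves it in all the corresponding representations of the $GL_q(2)$ algebra $\mathcal A_g$.

It remains to recall that these representations separate the elements of $\mathcal A_g$. They factor through Alekseev's map $\mathcal A_g\to U_q(gl_2)^{\otimes g}$, and the tensor powers of $U$ separate $U_q(gl_2)$. Alekseev's map is injective [5,21], and this holds at our value of $q$ for the following reason. For $g=1$ it is the standard embedding $K\to R_{21}R$. The step from $g-1$ to $g$ conjugates $K^{(2)},\dots,K^{(g)}$ by an $L$-operator of the last block. On $\mathcal A_{g-1}\otimes\mathcal A_1\subset\mathcal A_{g-1}\otimes U_q(gl_2)$ it is

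$$
f\otimes f'\to f_{(0)}\otimes\Lambda(f_{(-1)})f' ,
$$

where $f\to f_{(-1)}\otimes f_{(0)}$ is the coaction and $\Lambda$ replaces $T$ by that $L$-operator. The antipode provides an inverse of this map on the larger space.

So $w(K)$ solves the RE in $\mathcal A_g$, and $w$ is admissible. This proves (C).

An admissible loop in $P_g$ winds at most once around each hole, and $\tau_2\tau_1$ is the only one in $P_2$ that surrounds both holes. Filling all holes but two therefore shows that *the only solutions among words without inverses are the $2^g$ decreasing products* found in [12].

## 7. Summary and Comments

The composition rules of the extended REA, completed by the braid group action, account for all of its covariant solutions in the $GL_q(2)$ case. Sums of words and quantum traces contribute nothing beyond a commuting scalar factor. The same description holds on every bordered surface, and ordered families of solutions come from embeddings of holed discs. For words, the classification holds for $GL_q(N)$ and all fundamental representations of simple quantum groups.

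The hypotheses cannot simply be omitted. Without covariance there are the non-scalar c-number solutions listed in [12]. At $q=1$ the algebra is commutative and every matrix solves the RE. Other roots of unity are not covered, since (5.2) then holds only as a congruence.

For $N\ge3$ we have classified words only, and not all covariant matrices. The argument of section 5.1 applies to any quantum torus of the form (2.6). What is missing in higher rank is a replacement for (4.4) that would turn a degree into an arc along which the surface can be cut.
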